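\documentclass[nofootinbib,onecolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The ancilla dimension of commuting Naimark extensions of compatible measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of positive-operator-valued measures (POVMs) is compatible exactly when one ancilla, in one state, extends all of them to commuting projective measurements. We determine how large this ancilla must be. For $N\ge2$ POVMs with $n_1,\dots,n_N$ outcomes in dimension $d\ge 2$, let $m=1+\sum_i(n_i-1)$. We prove that an ancilla of dimension $(m-2)d+1$ always suffices, whereas the known Carath\'eodory bounds give $md$. For qubits and $N\ge15$ our bound is exactly optimal. For every $d\ge4$ and $N\ge d(d+1)/2+2$, the optimal dimension differs from $(m-2)d$ by at most one. These lower bounds allow mixed ancilla states. Finally, for $N$ dichotomic measurements and a pure ancilla, we show that the optimal dimension is $\Theta(\min\{Nd,\sqrt{N2^N}\})$, uniformly in $N$ and $d$.
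\end{abstract}

\maketitle

Whether several quantum measurements can be performed together is a basic question in quantum foundations and quantum information~\cite{review}. For projection-valued measures (PVMs) the answer is given by commutativity. For general POVMs commutativity is not necessary, but it reappears on a larger space. Mitra, Ghosh and Mandayam~\cite{MGM} showed that a set of POVMs is compatible if and only if it has commuting Naimark extensions that share an ancilla and an ancilla state. Closely related statements appear in~\cite{HFR,Beneduci}.

This characterization leaves the size of the ancilla open, an issue raised in~\cite{MGM}. The construction used there dilates a joint POVM with one ancilla level per joint outcome, which takes $2^N$ levels for $N$ dichotomic measurements. Pellonp\"a\"a, Designolle and Uola~\cite{PDU} work in the minimal dilation of one POVM, but the other measurement then remains unsharp on the extended space.

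The best general bounds we know come from Carath\'eodory's theorem. With $m$ as in the abstract, Skrzypczyk, Hoban, Sainz and Linden~\cite{SHSL} proved that a joint POVM never needs more than $md^2$ nonzero effects. They asked for the exact worst case, and found small scenarios in which every joint outcome is needed. The matrix Carath\'eodory theorem of Hartz and Lupini~\cite{HL}, which follows earlier work such as~\cite{DDSS}, bounds the dimension of the whole extended space by the same number $md^2$. They leave its sharpness open. This corresponds to an ancilla of dimension $md$. Lower bounds for a different cost, in which random post-processing is free, are known for noisy spin measurements~\cite{ZZC}.

Here we lower $md^2$ to $(m-2)d^2+2$. We also construct, in every dimension, compatible sets that need $(m-2)d^2-O(d)$ joint outcomes. For sufficiently many measurements, this determines the optimal ancilla dimension exactly for qubits, and up to an additive constant independent of all parameters otherwise. The saving of $2d^2-2$ is the real dimension of the projective linear group, which acts on unnormalized compatible sets.

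Sec.~\ref{sec:prelim} fixes notation and recalls the known characterization. Sec.~\ref{sec:main} states the main theorem and proves the upper bound, and the examples of Sec.~\ref{sec:examples} give the lower bounds. Sec.~\ref{sec:applications} treats incompatibility measures and dichotomic measurements, and Sec.~\ref{sec:concl} lists what remains open. Two rank computations are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $\cH=\mathbb C^d$. We consider a set $\chi$ of $N$ POVMs on $\cH$, the $i$th having effects $E_i(1),\dots,E_i(n_i)$. Put
\[
\Omega=\prod_{i=1}^N\{1,\dots,n_i\},\qquad m=1+\sum_{i=1}^N(n_i-1).
\]
For a family $G=(G(j))_{j\in\Omega}$ of Hermitian operators, let $L(G)$ be the list of its marginals $\sum_{j:\,j_i=k}G(j)$. The set $\chi$ is \emph{compatible} if its list of effects equals $L(G)$ for some $G\ge0$, which is then called a \emph{joint POVM}. The \emph{total rank} of $G$ is $\sum_j\operatorname{rank}G(j)$.

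Call $Z=(Z(j))_{j\in\Omega}$ \emph{additive} if $Z(j)=\sum_iZ_i(j_i)$ with Hermitian $Z_i(k)$. The additive families form a real vector space of dimension $md^2$. The pairings
\[
\langle Z,G\rangle=\sum_j\tr[Z(j)G(j)],\qquad Z\text{ additive},
\]
are exactly the linear functionals of $L(G)$. Hence the range of $L$ also has dimension $md^2$. Note that $L(G)$ determines $\sum_jG(j)$.

A \emph{common Naimark extension} of $\chi$ consists of an ancilla $\cH_A$ of dimension $d_A$, a state $\sigma$ on $\cH_A$, and PVMs $P_i$ on $\cH\otimes\cH_A$ with $E_i(k)=\tr_A[(I\otimes\sigma)P_i(k)]$. It is a \emph{commuting extension} if all the $P_i(k)$ commute.

\subsection{Compatibility and commuting extensions}

The following is the characterization of~\cite{MGM}, with the dimensions recorded. The proof is the standard one.

\begin{lemma}\label{lem:naimark}
(a) If $\chi$ has a joint POVM of total rank at most $d\,d_A$, it has a commuting extension with a pure ancilla of dimension $d_A$.

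(b) If $\chi$ has a commuting extension with ancilla dimension $d_A$, it has a joint POVM with at most $d\,d_A$ nonzero effects. If $\sigma$ is pure, this joint POVM has total rank at most $d\,d_A$.
\end{lemma}

\begin{proof}
(a) Split the joint effects into at most $d\,d_A$ terms $\ket{\psi_r}\bra{\psi_r}$, each labelled by its outcome $j\in\Omega$. Let $\{\ket r\}$ be an orthonormal basis of $\cH\otimes\cH_A$. Since $\sum_r\ket r\bra{\psi_r}$ is an isometry, some unitary $U$ maps $\ket\psi\ket0$ to $\sum_r\braket{\psi_r|\psi}\ket r$ for all $\psi$. Label the unused basis vectors arbitrarily. Take $P_i(k)$ to be the sum of $U^\dagger\ket r\bra rU$ over those $r$ whose label has $j_i=k$.

(b) The products $P(j)=\prod_iP_i(j_i)$ form a PVM, so their ranks sum to $d\,d_A$. The operators $G(j)=\tr_A[(I\otimes\sigma)P(j)]$ form a joint POVM, and $G(j)=0$ whenever $P(j)=0$. For pure $\sigma$, $G(j)$ is a compression of $P(j)$, so its rank is no larger.
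\end{proof}

\section{Optimal extensions of a set of $N\ge2$ compatible measurements}\label{sec:main}

Fix $d$ and $n_1,\dots,n_N$. Let $d_A^*$ be the least integer such that every compatible set has a commuting extension with $d_A\le d_A^*$. The ancilla state may be mixed and may depend on the set.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $N\ge2$ and $n_1,\dots,n_N\ge2$.
\begin{itemize}
\item[(i)] A set $\chi$ is compatible if and only if it has a commuting extension with a pure ancilla of dimension $(m-2)d+1$. Moreover, every compatible set has a joint POVM of total rank at most $(m-2)d^2+2$.
\item[(ii)] If $d=2$ and $N\ge15$, there is a compatible set all of whose joint POVMs have at least $(m-2)d^2+1$ nonzero effects. Hence
\[ d_A^*=(m-2)d+1=2m-3. \]
\item[(iii)] If $d\ge4$ and $N\ge d(d+1)/2+2$, there is a compatible set all of whose joint POVMs have at least $(m-2)d^2-d-2$ nonzero effects. Hence
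\[ (m-2)d-1\le d_A^*\le(m-2)d+1. \]
For $d=3$ and $N\ge8$ the same holds with the lower bounds $(m-2)d^2-7$ and $(m-2)d-2$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
We have $(m-2)d^2+2\le d\,[(m-2)d+1]$, so by Lemma~\ref{lem:naimark} it suffices to bound the total rank. Note that $m\ge3$.

\emph{Step 1: reduction to chains.} This step adapts the bound of Ito and Louren\c{c}o~\cite{IL} on Carath\'eodory numbers by chains of faces. Let $K=(K_j)_{j\in\Omega}$ be a family of subspaces of $\cH$. Define
\[
C(K)=\{L(G):G\ge0,\ \operatorname{ran}G(j)\subseteq K_j\text{ for all }j\},
\]
and let $W(K)$ be its real span. The cone $C(K)$ is closed because $L(G)$ determines $\sum_j\tr G(j)$.

Write $K\succ K'$ if $K'\ne K$ and there is an additive $Z$ such that, for each $j$, the Hermitian form of $Z(j)$ restricted to $K_j$ is positive semidefinite with null space $K'_j$. Let $\ell(K)$ be the largest number of steps in a chain $K\succ\dots\succ0$. Such chains exist, since $Z=I$ gives $K\succ0$ for $K\neq0$.

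We claim that every $x\in C(K)$ equals $L(G)$ for some $G\ge0$ of total rank at most $\ell(K)$. This is clear for $K=0$. Otherwise, pick $y\in C(K)$ coming from a family of total rank one, and let $t\ge0$ be maximal with $x-ty\in C(K)$. This point lies on the boundary of $C(K)$ in $W(K)$. So some additive $Z$ is nonnegative on $C(K)$, not identically zero there, and zero at $x-ty$. Its null spaces give $K\succ K'$ with $x-ty\in C(K')$. Since $\ell(K')\le\ell(K)-1$, the claim follows by induction.

Now let $K^0_j=\cH$ for all $j$, and take a longest chain $K^0\succ K^1\succ\dots\succ K^R=0$. It remains to show
\begin{equation}\label{eq:chain}
R\le(m-2)d^2+2 .
\end{equation}
We use induction on $d\ge1$. Let $\cA_t$ be the algebra of operators on $\cH$ that preserve $K^s_j$ for all $j$ and all $s\le t$. Put $\cA=\cA_R$.

\emph{Step 2: chains that split.} Suppose an element of $\cA$ has two distinct eigenvalues. A polynomial in it is then an idempotent other than $0$ and $I$. So $\cH$ is a direct sum, not necessarily orthogonal, of subspaces $\cH_1,\cH_2$ of dimensions $d_1,d_2\ge1$, and each $K^t_j$ is the sum of its intersections with them.

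Restricting the forms to $\cH_1$ and to $\cH_2$ and deleting repetitions gives a chain in each subspace. Every step of the original chain survives in at least one of them. By induction and $m\ge3$,
\[
R\le(m-2)(d_1^2+d_2^2)+4\le(m-2)d^2+2 .
\]

\emph{Step 3: chains that do not split.} We may now assume that each element of $\cA$ has a single eigenvalue. This includes the case $d=1$. The singular elements of $\cA$, the nilpotent ones and the traceless ones then coincide. They form a subspace $\cN$ of real codimension $2$ in $\cA$. Define
\[
\cN_t=\{T\in\cN:TK^t_j=0\text{ for all }j\},\qquad 0=\cN_0\subseteq\dots\subseteq\cN_R=\cN .
\]
Fix $t<R$, and let $Z$ realize $K^t\succ K^{t+1}$. We need two facts.
\begin{itemize}
\item[(F1)] If $T\in\cN$, then $TK^t_j\subseteq K^{t+1}_j$ for all $j$.
\item[(F2)] If $S\in\cA_t$ and $T\in\cN_{t+1}$, then $ST\in\cN$.
\end{itemize}
For (F1), the family $T^\dagger ZT$ is additive and positive semidefinite on $K^t$, with null spaces $K''_j=\{\psi\in K^t_j:T\psi\in K^{t+1}_j\}\supseteq K_j^{t+1}$. A nilpotent operator on a nonzero quotient $K^t_j/K^{t+1}_j$ has a nonzero kernel, so $K''\ne K^{t+1}$. If also $K''\ne K^t$, then $K^t\succ K''\succ K^{t+1}$, with the second step realized by $Z$. This contradicts the maximality of $R$.

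For (F2), $ST$ lies in $\cA_t$ and annihilates every $K^{t+1}_j$, so it lies in $\cA$. It is singular because $T$ is.

\emph{Step 4: the dimension lost in one step.} Write $W_t=W(K^t)$. We show that, with all dimensions real,
\begin{equation}\label{eq:drop}
\dim W_t/W_{t+1}\ \ge\ 1+\dim\cA_t/\cA_{t+1}+\dim\cN_{t+1}/\cN_t .
\end{equation}
For each $j$ choose a basis $\{f\}$ of $K^{t+1}_j$. Complete it to a basis of $K^t_j$ by vectors $\{e\}$ that are orthonormal for the form $Z(j)$. Put $X(j)=\sum_f\ket f\bra f$ and $Y(j)=\sum_e\ket e\bra e$. Below, $Z(\cdot,\cdot)$ denotes the form $Z(j)$, and sums over $e$ or $f$ also run over $j$.

For $(c,S,T)\in\mathbb R\oplus\cA_t\oplus\cN_{t+1}$ set
\[
G=cY+(SX+XS^\dagger)+(TY+YT^\dagger).
\]
Then $L(G)\in W_t$. To prove~\eqref{eq:drop}, it suffices to show that $L(G)\in W_{t+1}$ forces $c=0$, $S\in\cA_{t+1}$ and $T\in\cN_t$.

The vectors $f$ are null for $Z$ on $K^t$, and by (F1) so are the vectors $Te$. The additive families $Z$ and $S^\dagger Z+ZS$ both vanish on $W_{t+1}$. Pairing with the first gives $0=\langle Z,G\rangle=c\sum_e1$, so $c=0$. Pairing with the second then gives
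\[
0=\sum_fZ(Sf,Sf)+\re\sum_eZ(e,STe).
\]
The last sum is the trace of the operator induced by $ST$ on $\bigoplus_jK^t_j/K^{t+1}_j$. It vanishes by (F2). So every $Sf$ is null, which means $S\in\cA_{t+1}$.

It follows that $L(TY+YT^\dagger)\in W_{t+1}$. Left multiplication by $T$ annihilates each marginal of each element of $W_{t+1}$. Also $T^2e=0$ by (F1). Therefore
\[
0=T\sum_j\big(TY(j)+Y(j)T^\dagger\big)=\sum_eT\ket e\bra eT^\dagger .
\]
Thus every $Te$ is zero, and $T\in\cN_t$. This proves~\eqref{eq:drop}.

Summing~\eqref{eq:drop} over $t$ gives
\[
md^2\ge R+(2d^2-\dim\cA)+\dim\cN=R+2d^2-2,
\]
which is~\eqref{eq:chain}.
\end{proof}

\begin{remark}
The proof uses only that the scalar additive functions form a space of dimension $m\ge3$ containing the constants. It therefore applies to other dilation problems. Suppose $g\ge2$ Hermitian $d\times d$ matrices are compressions of commuting Hermitian matrices whose joint spectrum lies in a finite set that affinely spans $\mathbb R^g$. Then such commuting matrices exist in dimension at most $(g-1)d^2+2$. The bound from~\cite{HL} is $(g+1)d^2$.
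\end{remark}

\subsection{Examples}\label{sec:examples}

The lower bounds come from polyhedral faces of the cone of compatible sets. We expose these faces by special incompatibility witnesses (see~\cite{CHT} for the general notion).

A \emph{witness} will mean an additive $Z\ge0$ such that each $\ker Z(j)$ has dimension at most one and these kernels span $\cH$. Its \emph{contact set} $J$ consists of those $j$ for which $Z(j)$ has a kernel vector $\psi_j\neq0$. A \emph{relation} is an additive $Z'$ with $\braket{\psi_j|Z'(j)|\psi_j}=0$ for all $j\in J$. The \emph{defect} $\delta$ is the dimension of the space of relations. Finally, outcome $k$ of measurement $i$ is \emph{complete} if the operators $\ket{\psi_j}\bra{\psi_j}$ with $j\in J$ and $j_i=k$ span all Hermitian operators.

\begin{lemma}\label{lem:witness}
(a) Given a witness of defect $\delta$, there is a compatible set all of whose joint POVMs have at least $md^2-\delta$ nonzero effects.

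(b) Suppose a witness for $N_0$ dichotomic measurements has a complete outcome in each measurement. Then a witness with the same defect exists for every $N\ge N_0$ and all $n_1,\dots,n_N\ge2$.
\end{lemma}

\begin{proof}
(a) For $j\in J$, let $y_j$ be the image under $L$ of the family with the single nonzero entry $\ket{\psi_j}\bra{\psi_j}$ at $j$. The $y_j$ span a space of dimension $r=md^2-\delta$. Choose $c_j>0$ so that $x=\sum_jc_jy_j$ avoids the finitely many subspaces spanned by fewer than $r$ of them. The operator $M=\sum_jc_j\ket{\psi_j}\bra{\psi_j}$ is invertible. Let $\chi$ consist of the marginals of the POVM with effects $c_jM^{-1/2}\ket{\psi_j}\bra{\psi_j}M^{-1/2}$.

If $G$ is any joint POVM of $\chi$, then $G'=M^{1/2}GM^{1/2}$ satisfies $L(G')=x$, so $\langle Z,G'\rangle=0$. Hence $G'(j)$ is a multiple of $\ket{\psi_j}\bra{\psi_j}$ for $j\in J$ and is zero otherwise. By the choice of $x$, at least $r$ entries are nonzero.

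(b) Add to measurement $i$ a copy $k'$ of a complete outcome $k$, with $Z_i(k')=Z_i(k)$. The result is a witness. By completeness each of its relations has $Z'_i(k')=Z'_i(k)$, so the defect is unchanged. Complete outcomes remain complete. To add a measurement, append a one-outcome measurement with $Z_i=0$. Its outcome is complete and can be copied in the same way.
\end{proof}

\begin{example}[Icosahedral qubit measurements]\label{ex:qubit}
Let $\varphi=(1+\sqrt5)/2$. Let $\Phi$ consist of the coordinate vectors $e_1,e_2,e_3$ of $\mathbb R^3$ and the twelve vectors obtained by cyclically shifting $\frac12(\varphi,\pm1,\pm\varphi^{-1})$. Then $\pm\Phi$ is the root system $H_3$, whose reflection group is transitive on roots and on chambers~\cite{Humphreys}. Take one dichotomic measurement for each of the fifteen $\alpha\in\Phi$, with outcome $\epsilon_\alpha=\pm1$, and put $v(\epsilon)=\sum_\alpha\epsilon_\alpha\alpha$.

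The point $v(\epsilon)$ is a vertex of the convex hull of all these points exactly when $\epsilon$ is the sign pattern of a chamber. The vertices thus form one orbit and have a common length $c$, and all other $v(\epsilon)$ are shorter. (Such inscribed zonotopes are studied in~\cite{MS}.) Therefore
\[
Z(\epsilon)=cI-v(\epsilon)\cdot\vec\sigma
\]
is a witness, and its kernel vectors have Bloch vectors $v/c$, with $v$ a vertex. Appendix~\ref{app:qubit} shows that every outcome is complete and that $\delta\le7$.
\end{example}

\begin{example}[Measurements in dimension $d\ge3$]\label{ex:qudit}
Let $\nu=d-1$, let $p,q$ range over $1,\dots,\nu$, and put $h(a)=\sum_{s=1}^\nu(a+s)^{-1}$. Fix algebraically independent numbers $0<a_1<a_2<a_3<a_4$. We use three kinds of dichotomic measurement, $d(d+1)/2+2$ in all:
\begin{itemize}
\item two outcomes $\eta_p,\eta_p'=\pm1$ for each $p$, encoding $x_p=\frac{1+i}2\eta_p+\frac{1-i}2\eta'_p\in\{\pm1,\pm i\}$;
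\item an outcome $\epsilon_{pq}=-\epsilon_{qp}=\pm1$ for each pair $p<q$;
\item three outcomes $b_1,b_2,b_3\in\{0,1\}$.
\end{itemize}
Define the additive functions
\[
a=a_1+\sum_lb_l(a_{l+1}-a_l),\quad
V_0=h(a_1)+\sum_lb_l\big(h(a_{l+1})-h(a_l)\big),\quad
V_p=a+\frac{\nu+1}2+\frac12\sum_{q\ne p}\epsilon_{pq}.
\]
Note that $V_p\ge a+1>0$. Let $Z$ be the additive family whose quadratic form at $(z_0,\dots,z_\nu)\in\mathbb C^d$ is
\begin{equation}\label{eq:star}
V_0|z_0|^2+\sum_p\big(V_p|z_p|^2-2\re x_p\bar z_pz_0\big)
=\Big(V_0-\sum_p\frac1{V_p}\Big)|z_0|^2+\sum_pV_p\Big|z_p-\frac{x_pz_0}{V_p}\Big|^2 .
\end{equation}
We check that $\sum_p1/V_p\le h(a)\le V_0$ and find the cases of equality.

If $\epsilon_{pq}=1$ and $V_p\le V_q$, reversing $\epsilon_{pq}$ replaces $(V_p,V_q)$ by $(V_p-1,V_q+1)$ and strictly increases $\sum_p1/V_p$. At a maximum, therefore, the $V_p$ are distinct and $\epsilon_{pq}=\operatorname{sign}(V_p-V_q)$. So the maximizers are the patterns $\epsilon_{pq}=\operatorname{sign}(\pi(p)-\pi(q))$ with $\pi$ a permutation. For these, $V_p=a+\pi(p)$ and the sum equals $h(a)$.

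Next, $h$ is strictly convex, so the slopes $\mu_l$ of its chords over $[a_l,a_{l+1}]$ increase. Suppose $a\in[a_l,a_{l+1}]$. As a function of $b$, the quantity $V_0-\mu_la$ is minimal exactly when $b_k=1$ for $k<l$ and $b_k=0$ for $k>l$. These two choices give the endpoints of the $l$th chord. Hence $(a,V_0)$ lies on or above that chord. So $V_0\ge h(a)$, with equality exactly for $b=000,100,110,111$.

By~\eqref{eq:star}, $Z$ is a witness. Its contact set consists of all triples $(x,\pi,a)$ with $a\in\{a_1,\dots,a_4\}$, and its kernel vectors are
\begin{equation}\label{eq:kernel}
\psi=(1,x_1u_1,\dots,x_\nu u_\nu),\qquad u_p=\frac1{a+\pi(p)} .
\end{equation}
Appendix~\ref{app:qudit} shows that each measurement has a complete outcome. It also shows that $\delta\le2d^2+d+2$ for $d\ge4$, and $\delta\le2d^2+7$ for $d=3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
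Lemma~\ref{lem:witness}, applied to Examples~\ref{ex:qubit} and~\ref{ex:qudit}, gives the stated numbers of nonzero effects. By Lemma~\ref{lem:naimark}(b), $d\,d_A^*$ is at least this number. Dividing by $d$ and rounding up gives the lower bounds on $d_A^*$. The upper bounds are part (i).
\end{proof}

\section{Applications}\label{sec:applications}

We first apply Theorem~\ref{thm:main} to the incompatibility measure of~\cite{MGM}. We then treat dichotomic measurements with no restriction relating $N$ and $d$.

\subsection{Quantifying incompatibility with a fixed ancilla}

Ref.~\cite{MGM} proposes to quantify the incompatibility of $\chi$ by minimizing an incompatibility measure $f$ for PVMs over common Naimark extensions. Let $f\ge0$ be continuous and vanish exactly on commuting PVMs. One example is $f=\max\|[P_i(k),P_{i'}(k')]\|$. Define $g(\chi)$ as the minimum of $f$ over the common extensions with
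\[ d_A=(m-2)d+1,\qquad \sigma=\ket0\bra0 . \]
This set of extensions is compact. It is nonempty by Lemma~\ref{lem:naimark}(a) applied to each POVM separately, because $n_i\le m-1\le d_A$. So the minimum is attained, and by Theorem~\ref{thm:main}(i), $g(\chi)=0$ if and only if $\chi$ is compatible.

No fixed ancilla of dimension below $d_A^*$ has this property, whatever $f$ and $\sigma$ are. For $N\ge15$ dichotomic qubit measurements, the smallest ancilla giving a faithful measure therefore has dimension exactly $2N-1$.

\subsection{Dichotomic measurements in arbitrary dimension}

When $d$ is very large compared with $N$, the required ancilla stops growing with $d$. The next result locates the crossover at $d\approx\sqrt{2^N/N}$.

\begin{theorem}\label{thm:dichotomic}
For $N,d\ge2$, let $d_A^{\rm pure}$ be the least dimension of a pure ancilla that gives a commuting extension of every compatible set of $N$ dichotomic POVMs on $\mathbb C^d$. Then
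\[
\frac1{2500}\min\Big\{Nd,\sqrt{N2^N}\Big\}\le d_A^{\rm pure}\le\min\Big\{(N-1)d+1,\Big\lceil\sqrt{(N+1)2^N}\Big\rceil\Big\}.
\]
\end{theorem}

\begin{proof}
Here $m=N+1$, so the first upper bound is Theorem~\ref{thm:main}(i). The second follows from a standard rank argument~\cite{Pataki}. Let $G$ be an extreme point of the set of joint POVMs of $\chi$, with ranks $r_j$. Then $L$ is injective on the Hermitian families supported in the ranges of the $G(j)$, so $\sum_jr_j^2\le md^2$. By Cauchy--Schwarz, $\sum_jr_j\le d\sqrt{m2^N}$.

For the lower bound, let $S\subseteq\mathbb F_2^N$ induce a connected subgraph of the hypercube. Let $B$ consist of $0$ and the unit vectors $e_1,\dots,e_N$. For outcomes $\epsilon\in\{\pm1\}^N$, consider on $\mathbb C^S$ the quadratic form
\[
\sum_{\{s,s+e_i\}\subseteq S}|z_s-\epsilon_iz_{s+e_i}|^2 .
\]
It is additive, and for each $\epsilon$ its kernel is spanned by the vector with entries $\psi_s=\prod_i\epsilon_i^{s_i}$. So it is a witness. The functions $\psi_s\psi_t$ and $\epsilon_i\psi_s\psi_t$ of $\epsilon$ are the characters indexed by $S+S+B$. Hence $m|S|^2-\delta=|S+S+B|$, and Lemma~\ref{lem:witness}(a) gives a set $\chi_S$ that needs this many joint outcomes.

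Lower bounds on the total rank persist in larger dimensions. Indeed, take a direct sum with trivial POVMs and compress any joint POVM back to the original subspace.

We next construct, for $1\le k\le N$, a connected $S_k\subseteq\mathbb F_2^k\subseteq\mathbb F_2^N$ with
\[
S_k+S_k+B\supseteq\mathbb F_2^k,\qquad |S_k|\le D_k:=25\sqrt{2^k/k}.
\]
Let $l=\lceil(k+\log_2k)/2\rceil\le k$. The longest Hamming code of length at most $l$, with the remaining coordinates free, is a dominating set of the cube $\mathbb F_2^l$. It contains $0$ and has at most $2^{l+1}/(l+1)$ elements. A disconnected dominating set has two components at distance at most three, and two extra vertices join them. Repeating this gives a connected dominating set $D$ with $|D|\le6\cdot2^l/(l+1)\le24\sqrt{2^k/k}$. Since $2^{k-l}\le\sqrt{2^k/k}$, we may take $S_k=(\mathbb F_2^{k-l}\times\{0\})\cup(\{0\}\times D)$.

There are three cases. If $d<D_1$, take $S=\{0\}$. Then $|S+S+B|=N+1\ge Nd^2/1250$.

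If $D_k\le d<D_{k+1}$ with $k<N$, take $S=S_k$. Then $|S+S|\ge2^k/(k+1)$ and $d^2\le1250\cdot2^k/k$, so
\[
|S+S+B|=2^k+(N-k)|S+S|\ge\frac{(N+1)2^k}{k+1}\ge\frac{Nd^2}{2500}.
\]

If $d\ge D_N$, take $S=S_N$. All $2^N$ vectors $y_\epsilon$ in the proof of Lemma~\ref{lem:witness}(a) are now linearly independent. Tensor the effects of $\chi_S$ with the identity $I_r$, where $r=\lfloor d/|S|\rfloor\ge d/(2D_N)$. In the notation of that proof, pairing with $Z\otimes I_r$ forces $G'(\epsilon)=\ket{\psi_\epsilon}\bra{\psi_\epsilon}\otimes F_\epsilon$ for some operators $F_\epsilon$. Linear independence then forces $F_\epsilon=c_\epsilon I_r$. The total rank is $r2^N\ge d\sqrt{N2^N}/50$.

In each case Lemma~\ref{lem:naimark}(b) gives the claimed bound.
\end{proof}

In particular, for every $N$ there are $N$ compatible dichotomic measurements in dimension at most $25\sqrt{2^N/N}$ that need all $2^N$ joint outcomes. Such sets were found for $N=2,3$ in~\cite{SHSL}. By the $md^2$ bound of that paper, this dimension is optimal up to a constant factor.

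\section{Conclusions}\label{sec:concl}

Compatibility of a set of POVMs is equivalent to the existence of a commuting Naimark extension on an ancilla of dimension $(m-2)d+1$. For sufficiently many measurements this is exactly optimal for qubits, within two of optimal for $d\ge4$, and within three for $d=3$. In the same range, the worst-case number of joint outcomes is $(m-2)d^2+O(d)$. The Carath\'eodory bound $md^2$ is never attained when $d,N\ge2$.

We have not determined the exact value of $d_A^*$ for $d\ge3$. By Lemma~\ref{lem:witness}, one dichotomic witness of defect $2d^2-1$ with complete outcomes would show that it equals $(m-2)d+1$ for all large $N$. We also do not know whether mixed ancilla states help when $d$ is much larger than $\sqrt{2^N/N}$.

\appendix

\section{The defect in Example~\ref{ex:qubit}}\label{app:qubit}

Write an additive family as $(s_0+\sum_\alpha\epsilon_\alpha s_\alpha)I+(\xi_0+v')\cdot\vec\sigma$, where $v'=\sum_\alpha\epsilon_\alpha\xi_\alpha$ and $\xi_0,\xi_\alpha\in\mathbb R^3$. The contact set is invariant under $\epsilon\to-\epsilon$. So this family is a relation exactly when, at every vertex,
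\[
\sum_\alpha\epsilon_\alpha(cs_\alpha+\xi_0\cdot\alpha)=0,\qquad cs_0+v\cdot v'=0 .
\]
For each $\alpha$ there are two chambers that differ only in $\epsilon_\alpha$. Hence the first equation determines all $s_\alpha$ from $\xi_0$, and
\[
\delta\le3+1+\dim\cR,\qquad \cR=\{(\xi_\alpha):v\cdot v'=0\text{ at every vertex}\}.
\]
We show that $\cR$ consists only of the infinitesimal rotations $\xi_\alpha=\omega\times\alpha$, which gives $\delta\le7$. Put $\xi_{-\alpha}=-\xi_\alpha$. Each symmetry $g$ of the root system acts on $\cR$ by $(g\xi)_\alpha=g\xi_{g^{-1}\alpha}$.

\emph{Lengths.} We claim that $\alpha\cdot\xi_\alpha=0$ for all $\xi\in\cR$ and all roots $\alpha$. By transitivity we may take $\alpha=e_1$. Averaging over the eight coordinate sign changes preserves $e_1\cdot\xi_{e_1}$. So it suffices to show that a sign-invariant element of $\cR$ is zero.

After complexifying, we may assume that this element is an eigenvector of the cyclic shift. For some cube root of unity $\zeta$ and numbers $\lambda,A,B,C$, the map $\alpha\mapsto\xi_\alpha$ is then given by $e_k\mapsto\zeta^{k-1}\lambda e_k$ and
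\[
\tfrac12(\varphi,1,\varphi^{-1})\mapsto\tfrac12(A,B,C),\quad
\tfrac12(\varphi^{-1},\varphi,1)\mapsto\tfrac\zeta2(C,A,B),\quad
\tfrac12(1,\varphi^{-1},\varphi)\mapsto\tfrac{\zeta^2}2(B,C,A),
\]
extended by sign changes.

Each vector $v$ in the following table is the sum of the roots having positive inner product with it, and so is a vertex. We put $w=(1,\zeta,\zeta^2)$.
\[
\begin{array}{l|l}
v&v'\\\hline
(4\varphi+1,\,1,\,1)&\lambda w+(2A+2\zeta^2B+2\zeta C,\,0,\,0)\\
(3\varphi+2,\,\varphi+1,\,2)&\lambda w+(2A+2\zeta^2B,\,0,\,0)+\zeta(C,A,B)\\
(2\varphi+3,\,2\varphi+1,\,1)&\lambda w+(2A+2\zeta^2B,\,2\zeta A,\,0)\\
(3\varphi+1,\,2\varphi,\,\varphi+2)&\lambda w+(2A,0,0)+\zeta(C,A,B)+\zeta^2(B,C,A)
\end{array}
\]
The four equations $v\cdot v'=0$ are linear in $(\lambda,A,B,C)$, with coefficients in $\mathbb Z[\varphi,\zeta]$. Reduce them modulo $19$ by sending $\varphi\mapsto5$ and, if $\zeta\ne1$, sending $\zeta\mapsto7$. This is allowed because $5^2-5-1$ and $7^2+7+1$ are divisible by $19$. The coefficient matrices for $\zeta=1$ and $\zeta\ne1$ become
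\[
\begin{pmatrix}4&4&4&4\\6&2&17&17\\6&10&7&0\\14&11&4&7\end{pmatrix},\qquad
\begin{pmatrix}1&4&6&9\\5&0&8&5\\6&9&1&0\\11&8&16&13\end{pmatrix}.
\]
Their determinants are $5$ and $2$ modulo $19$. The original determinants are therefore nonzero, and the claim follows.

\emph{Angles.} Let $\xi\in\cR$ and put $g_{\alpha\beta}=\alpha\cdot\xi_\beta+\beta\cdot\xi_\alpha$. Take a plane spanned by two roots, and consider the chambers around a ray normal to it. On these chambers the signs of the roots outside the plane are fixed. The signs of the roots inside run through all planar chamber patterns. Averaging $v\cdot v'=0$ over a planar pattern and its negative shows that $\sum g_{\alpha\beta}\epsilon_\alpha\epsilon_\beta$, summed over pairs of root lines in the plane, does not depend on the pattern.

In $H_3$, the plane of two orthogonal roots contains no further root line, so $g_{\alpha\beta}=0$ for such a pair. The plane of two roots at $60^\circ$ contains three root lines, represented by roots with $\alpha+\beta+\gamma=0$. All nonconstant sign patterns occur, which forces $g_{\alpha\beta}=g_{\beta\gamma}=g_{\gamma\alpha}$. The sum of these three numbers is $-(\alpha\cdot\xi_\alpha+\beta\cdot\xi_\beta+\gamma\cdot\xi_\gamma)=0$, so each vanishes.

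The fifteen root lines split into five orthogonal triples. One is $\{e_1,e_2,e_3\}$. The others are the images, under sign changes, of the triple of cyclic shifts of $\beta=\frac12(\varphi,1,-\varphi^{-1})$. On each triple the matrix $(\alpha\cdot\xi_{\alpha'})$ is antisymmetric, so $\xi_\alpha=\omega\times\alpha$ with $\omega$ depending only on the triple.

Subtract a global rotation so that $\omega=0$ for the coordinate triple. Since $\beta\cdot e_2=\frac12$, the vector $\omega$ of the triple of $\beta$ is orthogonal to $\beta\times e_2=\frac12(\varphi^{-1},0,\varphi)$. Likewise it is orthogonal to the cyclic shifts of this vector. These three vectors are independent, as $\varphi^3+\varphi^{-3}\ne0$, so $\omega=0$. The other triples follow by sign changes. Hence $\dim\cR=3$.

\emph{Completeness.} By symmetry it suffices to treat the outcome $\epsilon_{e_1}=1$. The vertices $(4\varphi+1,\pm1,\pm1)$ and $(3\varphi+2,\varphi+1,2)$ have this outcome and are not coplanar. The corresponding projectors therefore span the Hermitian operators.

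\section{The defect in Example~\ref{ex:qudit}}\label{app:qudit}

Call $\pi(p)$ the \emph{position} of $p$. A \emph{swap} exchanges two indices in adjacent positions, and so changes exactly one outcome $\epsilon_{pq}$. Let $\cU$ be the space of functions of $(\pi,a)$ spanned by the $\epsilon_{pq}$, $p<q$, and the indicators of the four values of $a$. Swaps show that these functions form a basis, and that a given swap changes an element of $\cU$ by an amount independent of $a$. Note that
\[
V_p=1/u_p\in\cU,\qquad\sum_pu_p=h(a),\qquad\sum_pu_p^2=\tau(a):=\sum_{s=1}^\nu(a+s)^{-2}.
\]
We will repeatedly use the following observation.
\begin{itemize}
\item[($*$)] Any $k\le4$ linearly independent functions in $\mathbb Q(a)$ remain independent on $\{a_1,\dots,a_4\}$.
\end{itemize}
Indeed, their $k\times k$ evaluation determinant is a nonzero rational function over $\mathbb Q$, and the $a_l$ are algebraically independent.

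On the contact set, the complexified scalar additive functions have a basis consisting of the basis of $\cU$ and the functions $x_p,\bar x_p$. The defect is the dimension of the space of linear dependencies among the $md^2$ products $f\,\bar\psi_r\psi_s$, with $f$ in this basis and $\psi$ as in~\eqref{eq:kernel}. Each product is a character of $x\in\{\pm1,\pm i\}^\nu$ times a coefficient function of $(\pi,a)$. So we can count dependencies separately for each character.
\[
\begin{array}{l|c|l|c}
\text{character}&\text{how many}&\text{coefficient functions}&\text{dependencies}\\\hline
1&1&\cU;\ \ \cU u_p^2\text{ and two copies of }u_p\text{ for each }p&2\nu+\rho\\
x_p\text{ or }\bar x_p&2\nu&\cU u_p;\ \ 1;\ \ u_q^2\ (\text{all }q);\ \ u_pu_q\ (q\ne p)&\le2\\
x_p\bar x_q\ (p\ne q)&\nu(\nu-1)&\cU u_pu_q;\ \ u_p;\ \ u_q&\le2\\
x_p^2=\bar x_p^2&\nu&\text{two copies of }u_p&1
\end{array}
\]
Here $\rho$ is the dimension of the space of solutions of
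\begin{equation}\label{eq:rho}
f_0+\sum_pf_pu_p^2=0,\qquad f_0,\dots,f_\nu\in\cU .
\end{equation}
The first row holds because $u_p=V_pu_p^2\in\cU u_p^2$, and the last two rows are immediate. The remaining characters are $x_px_q$, $x_px_q\bar x_r$, $x_p^2\bar x_q$ (with distinct indices) and their conjugates. Each carries either one function or two functions with nonconstant ratio $u_p/u_q$, so it contributes nothing.

We prove below the bound in the second row, and that $\rho\le5$ for $\nu\ge3$ and $\rho=7$ for $\nu=2$. The required bounds then follow from
\[
\delta\le2\nu^2+5\nu+\rho=2d^2+d-3+\rho .
\]

\emph{The second row.} After multiplication by $V_p$, a dependency reads
\[
f+\gamma V_p+V_p\sum_{q\ne p}\alpha_qu_q^2+\sum_q\beta_qu_q=0,\qquad f\in\cU .
\]
Put $\Delta_k=(a+1)^{-k}-(a+2)^{-k}$. If $q,r\ne p$ are distinct, swap them in positions $1,2$ with $p$ in position $3$. This shows that $(\alpha_q-\alpha_r)(a+3)\Delta_2+(\beta_q-\beta_r)\Delta_1$ is constant on the four values of $a$. The functions $(a+3)\Delta_2$, $\Delta_1$, $1$ have pole orders $2,1,0$ at $a=-1$. By ($*$), $\alpha_q=\alpha$ and $\beta_q=\beta$ are the same for all $q\ne p$.

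The dependency becomes
\[
f+\gamma V_p+\alpha\tau V_p+\beta h+(\beta_p-\beta-\alpha)u_p=0 .
\]
Swapping $p$ from position $2$ to position $1$ shows that $-\alpha\tau+(\beta_p-\beta-\alpha)\Delta_1$ is constant. The same pole argument gives $\alpha=0$ and $\beta_p=\beta$. The dependency is thus determined by $\gamma$ and $\beta$.

\emph{The value of $\rho$.} For $\nu=2$, Eq.~\eqref{eq:rho} involves $15$ functions. They span all functions on the $8$ points $(\pi,a)$, since $u_1^2$ separates the two permutations. So $\rho=7$.

For $\nu\ge3$, write~\eqref{eq:rho} as
\[
g_0(a)+\sum_rg_r(a)u_r^2+\sum_{p<q}\epsilon_{pq}\Big(\xi^0_{pq}+\sum_r\xi^r_{pq}u_r^2\Big)=0 .
\]
Given disjoint pairs $p<q$ and $r<s$, place them in positions $1,2$ and $3,4$, and take the mixed difference under the two swaps. This gives
\[
(\xi^r_{pq}-\xi^s_{pq})\big[(a+3)^{-2}-(a+4)^{-2}\big]+(\xi^p_{rs}-\xi^q_{rs})\Delta_2=0 .
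\]
By ($*$), $\xi^r_{pq}$ has a common value $\xi_{pq}$ for all $r\in\{1,\dots,\nu\}\setminus\{p,q\}$. For $\nu=3$ this holds trivially.

Put $c_{pq}=\xi^0_{pq}+\xi_{pq}\tau$. With suitable constants $\alpha_{pq}$ indexed by ordered pairs, the equation now reads
\begin{equation}\label{eq:reduced}
g_0+\sum_{p<q}c_{pq}\epsilon_{pq}+\sum_pu_p^2\Big(g_p+\sum_{q\ne p}\alpha_{pq}\epsilon_{pq}\Big)=0 .
\end{equation}
Swap $p<q$ in positions $s,s+1$, and put $w=a+s+\frac12$ and $F(w)=(w^2-\frac14)^2/w$. Divide the resulting difference of~\eqref{eq:reduced} by $(w-\frac12)^{-2}-(w+\frac12)^{-2}=2/F(w)$. We obtain
\begin{equation}\label{eq:swap}
c_{pq}F(w)+(\alpha_{pq}-\alpha_{qp})\Big(w+\frac1{4w}\Big)=g_p-g_q+\sum_{r\ne p,q}\epsilon_{pr}(\alpha_{pr}-\alpha_{qr}).
\end{equation}
Take~\eqref{eq:swap} for an ordering $(r,p,q,\dots)$ and subtract it for the ordering $(p,q,r,\dots)$ with the same tail:
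\[
(\xi^0_{pq}+\xi_{pq}\tau)P+(\alpha_{pq}-\alpha_{qp})Q=2(\alpha_{pr}-\alpha_{qr}),
\]
where
\[
P=F(a+\tfrac52)-F(a+\tfrac32),\qquad Q=1-\frac1{(2a+3)(2a+5)} .
\]
The functions $\tau P,P,Q,1$ are linearly independent. Only $\tau P$ has a pole at $a=-1$, as $P(-1)=8/3$. Among the other three only $P$ is unbounded as $a\to\infty$, and $Q$ is not constant.

By ($*$), $\xi^0_{pq}=\xi_{pq}=0$, $\alpha_{pq}=\alpha_{qp}$ and $\alpha_{pr}=\alpha_{qr}$. So all $\alpha_{pq}$ are equal. Then~\eqref{eq:swap} gives $g_p=g_q$, and~\eqref{eq:reduced} determines $g_0$. A solution is thus fixed by one constant and one function of $a$, so $\rho\le5$.

\emph{Completeness.} For each measurement we need an outcome on which the $d^2$ functions $\bar\psi_r\psi_s$ remain independent. For $b_l$, choose an outcome that allows at least two values of $a$. For the other measurements choose the outcome $1$.

Suppose first that $b_l$ or $\epsilon_{pq}$ is fixed. Separating characters of $x$, we need only exclude a nontrivial identity $\gamma+\sum_r\alpha_ru_r^2=0$. Swaps show that all $\alpha_r$ are equal, where for fixed $\epsilon_{pq}$ we compare $p$ and $q$ through a third index. Since $\tau$ is strictly decreasing, two values of $a$ then force all coefficients to vanish. If $\nu=2$ and $\epsilon_{12}$ is fixed, apply ($*$) to $1,(a+1)^{-2},(a+2)^{-2}$ instead.

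Finally, fix $\eta_p=1$ or $\eta'_p=1$, so that $x_p$ takes the value $1$ and one of $\pm i$. Separate the characters of the other phases. A nontrivial character carries either one function or two functions with nonconstant ratio. The trivial character gives an identity
\[
\gamma+\sum_r\alpha_ru_r^2+(\kappa x_p+\kappa'\bar x_p)u_p=0 .
\]
Average over $\pi$ and apply ($*$) to $1,\tau,h$. This gives $\kappa x_p+\kappa'\bar x_p=0$ for both values of $x_p$, so $\kappa=\kappa'=0$. The other coefficients vanish as before.

\begin{thebibliography}{99}
\bibitem{review} O. G\"uhne, E. Haapasalo, T. Kraft, J.-P. Pellonp\"a\"a and R. Uola, \emph{Incompatible measurements in quantum information science}, Rev. Mod. Phys. \textbf{95}, 011003 (2023).
\bibitem{MGM} A. Mitra, S. Ghosh and P. Mandayam, \emph{Characterizing incompatibility of quantum measurements via their Naimark extensions}, arXiv:2011.11364.
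\bibitem{HFR} C. Heunen, T. Fritz and M. L. Reyes, \emph{Quantum theory realises all joint measurability graphs}, arXiv:1310.3698.
\bibitem{Beneduci} R. Beneduci, \emph{Joint measurability through Naimark's theorem}, arXiv:1404.1477.
\bibitem{PDU} J.-P. Pellonp\"a\"a, S. Designolle and R. Uola, \emph{Naimark dilations of qubit POVMs and joint measurements}, J. Phys. A \textbf{56}, 155303 (2023).
\bibitem{SHSL} P. Skrzypczyk, M. J. Hoban, A. B. Sainz and N. Linden, \emph{The complexity of compatible measurements}, arXiv:1908.10085.
\bibitem{HL} M. Hartz and M. Lupini, \emph{Dilation theory in finite dimensions and matrix convexity}, arXiv:1910.03549, Sec.~2.2.
\bibitem{DDSS} K. R. Davidson, A. Dor-On, O. Shalit and B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, arXiv:1601.07993.
\bibitem{ZZC} Y. Zhang, J. Zhang and E. Chitambar, \emph{Cost of simulating entanglement in steering scenarios}, arXiv:2302.09060.
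\bibitem{IL} M. Ito and B. F. Louren\c{c}o, \emph{A bound on the Carath\'eodory number}, arXiv:1608.07170.
\bibitem{CHT} C. Carmeli, T. Heinosaari and A. Toigo, \emph{Quantum incompatibility witnesses}, Phys. Rev. Lett. \textbf{122}, 130402 (2019).
\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups} (Cambridge University Press, 1990).
\bibitem{MS} S. Manecke and R. Sanyal, \emph{Inscribable fans II: Inscribed zonotopes, simplicial arrangements, and reflection groups}, preprint (2022).
\bibitem{Pataki} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. \textbf{23}, 339 (1998).
\end{thebibliography}

\end{document}
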